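# Super-Efficient Estimation of Normalizing Constants from Markov Chain Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a Markov chain has a known transition density $p$ and an invariant density $q/c$, where $q$ can be evaluated and $c$ is unknown. Kong, McCullagh, Meng, Nicolae and Tan (2003) proposed estimating $c$ by importance sampling, with the states of the chain as the draws and the average of the transition densities along the run as the importance density. Their simulations suggested that after $n$ steps the error is of order $1/n$ rather than $n^{-1/2}$. We prove that this is so whenever the Markov operator is Hilbert–Schmidt and $p(x,x)$ is integrable. The limit distribution is that of an explicit quadratic form in Gaussian variables. No smoothness, compactness of the state space, or reversibility is assumed. For stationary data augmentation chains we show that the mean absolute error is $O(1/n)$ if and only if the chain is trace class. Under geometric ergodicity we also characterize every slower rate $n^{-\alpha}$. The results apply to marginal likelihoods in probit and logistic regression.

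## 1. Introduction

Let $q$ be a positive function on a measure space $(\mathsf X,\mu)$, and suppose that we need the finite but intractable integral $c=\int q\,d\mu$. In the main application $q$ is a likelihood times a prior, and $c$ is the marginal likelihood. Let $X_0,X_1,\ldots$ be a Markov chain with invariant distribution $\pi=q\mu/c$ and with a transition density $p(x,y)$ that we can evaluate. Treating $\mu$ as an unknown parameter and maximizing a likelihood, Kong et al. (2003) arrived at the *likelihood estimator*

$$
\hat c_n=\sum_{i=1}^n\frac{q(X_i)}{\sum_{j=0}^{n-1}p(X_j,X_i)}. \tag{1.1}
$$

Our problem is to determine how fast $\hat c_n$ converges to $c$.

The most important case is data augmentation. Here $q$ is a function of a parameter $\theta$, and $q(\theta)/c$ is a marginal of a joint density $f(\theta,z)$. We alternately draw $Z_i\sim f(z\mid\theta_{i-1})$ and $\theta_i\sim f(\theta\mid Z_i)$, and the estimator becomes

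$$
\hat c_n=\sum_{i=1}^n\frac{q(\theta_i)}{\sum_{j=1}^{n}f(\theta_i\mid Z_j)}. \tag{1.2}
$$

The estimator of Chib (1995) uses the same ingredients, but evaluates them at a single point $\theta$. Like bridge sampling (Meng and Wong, 1996), it ordinarily converges at rate $n^{-1/2}$. Kong et al. (2003) applied (1.2) to Chib's probit example and found that the error appeared to decrease like $1/n$. Tan (2008) developed the method further, adding subsampled versions and approximate variance estimates.

To our knowledge the rate $1/n$ has not been proved, and conditions for it have not been identified. Schuster and Klebanov (2021) study an estimator of the same form. Their theorems concern the version in which the average of transition densities is replaced by its limit, and they report that the dependence in the computable version defeated their attempts at a theory. The closest rigorous results that we know are those of Delyon and Portier (2016) and Azaïs, Delyon and Portier (2018), who put a kernel density estimate in the denominator. For a compactly supported integrand in dimension $d$, and a sampling density of smoothness $r$ that is bounded below on its support, their error bounds are at best $n^{-r/(r+d)}$.

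To see why $1/n$ is plausible, put

$$
k(x,y)=\frac{c\,p(x,y)}{q(y)},\qquad R_i=\frac1n\sum_{j=0}^{n-1}k(X_j,X_i).
$$

Then $\hat c_n/c=n^{-1}\sum_i1/R_i$. The expansion of a reciprocal that is used in the two papers just cited gives

$$
n\Big(\frac{\hat c_n}{c}-1\Big)=-\sum_{i=1}^n(R_i-1)+\sum_{i=1}^n\frac{(R_i-1)^2}{R_i}. \tag{1.3}
$$

The kernel $k-1$ has $\pi$-integral zero in each variable. The first sum is therefore a degenerate V-statistic divided by $n$, and the second resembles $n$ times the squared error of a root-$n$ consistent density estimate. Both should be of order one. There are three difficulties. The kernel is typically unbounded, the denominator has no positive lower bound over the state space, and the same draws serve to build the importance density and to evaluate it.

Section 2 contains our results. Theorem 1 gives the limit distribution of (1.3) under two integrability conditions. Theorem 2 bounds the mean absolute error for every $n$, and covers chains for which these conditions fail. Theorem 3 gives necessary and sufficient conditions for data augmentation. In particular, the rate $1/n$ is equivalent to the trace-class property, which has been studied for other reasons (Khare and Hobert, 2011). Section 3 treats binary regression, including the example of Kong et al. (2003), and some chains for which explicit calculation is possible. The proofs are in the Appendix.

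## 2. Limit Distribution and Rate of Convergence of $\hat c_n$

Sections 2.1 and 2.2 deal with a general chain, and Section 2.3 specializes to data augmentation. Throughout, the state space is standard Borel, $\mu$ is $\sigma$-finite, $p$ is jointly measurable, and the chain is Harris ergodic. Thus it converges to $\pi$ in total variation from every starting point.

### 2.1. The Limit Distribution

We have $\int k(x,y)\,\pi(dy)=1$ for all $x$, and $\int k(x,y)\,\pi(dx)=1$ for $\pi$-almost all $y$. Let $P$ be the Markov operator on $L^2(\pi)$, let $\Pi$ be the projection on the constants, and let $P_0$ be the restriction of $P$ to the space $L_0^2$ of mean-zero functions. Define

$$
\beta(m)=\int\sup_A|P^m(x,A)-\pi(A)|\,\pi(dx).
$$

The following conditions will be used.

- **A1.** $\tau:=\iint k^2\,d\pi\,d\pi<\infty$; that is, $P$ is Hilbert–Schmidt.
- **A2.** $\kappa:=\int p(x,x)\,\mu(dx)<\infty$.
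- **A3.** There are $M<\infty$ and $\rho<1$ such that $\|P^m-\Pi\|\le M\rho^m$ and $\beta(m)\le M\rho^m$ for all $m\ge1$.

Condition A1 implies A3. Indeed, ergodicity gives $P_0^m\to0$ strongly. Since $P_0$ is compact, $P_0^mP_0\to0$ in norm, and submultiplicativity makes the convergence geometric. Also $2\beta(m)\le\|P_0^m\|_{\rm HS}\le\|P_0^{m-1}\|\,\|P_0\|_{\rm HS}$, where HS denotes the Hilbert–Schmidt norm.

Under A3, the asymptotic covariance operator of the chain on $L^2_0$ is

$$
\Gamma=I+\sum_{l\ge1}(P_0^l+P_0^{*l}).
$$

Under A1, let $\gamma_1,\gamma_2,\ldots$ be the eigenvalues of the self-adjoint Hilbert–Schmidt operator

$$
\Gamma^{1/2}\big\{P_0P_0^*-\tfrac12(P_0+P_0^*)\big\}\Gamma^{1/2}.
$$

The symbols $\xi_m,\xi_m'$ denote independent standard normal variables.

**Theorem 1.** *Assume A1, and let the initial distribution be arbitrary.*

1. *If A2 holds, then*
$$
n\Big(\frac{\hat c_n}{c}-1\Big)\xrightarrow{d}L:=b+\sum_m\gamma_m(\xi_m^2-1),
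$$
*where* $b=1-\kappa+\sum_{l\ge2}\{\operatorname{tr}(P_0^*P_0^l)-\operatorname{tr}(P_0^l)\}$.
2. *If A2 fails, then $n(\hat c_n/c-1)\to-\infty$ in probability.*

**Remark 1.** Condition A2 is needed only because of the term $j=i$ in the denominator of (1.1). If that term is omitted, the proof shows that Part 1 holds under A1 alone, with $\kappa$ replaced by $0$.

**Remark 2.** Confidence intervals for $c$ can be formed without knowing the $\gamma_m$, by the subsampling method of Politis and Romano (1994). Assume A1 and A2, and suppose that some $\gamma_m\ne0$, so that $L$ has a continuous distribution. Split the run into $B$ batches of length $l$, where $l\to\infty$ and $B\to\infty$, and let $\hat c^{[j]}$ be the estimate from batch $j$. Let $\hat t_u$ be the empirical $u$-quantile of the numbers $l\log(\hat c^{[j]}/\hat c_n)$. Then

$$
\big[\,\hat c_n\exp(-\hat t_{1-\alpha/2}/n),\ \hat c_n\exp(-\hat t_{\alpha/2}/n)\,\big]
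$$

has asymptotic coverage $1-\alpha$, and its length is $O_P(1/n)$.

To see this, note that $l\log(\hat c_n/c)\to0$ in probability, so we may center the batches at $c$. Under stationarity, the resulting empirical distribution function has mean converging to the distribution function of $L$. By A3 its variance is $O(1/B)$. An arbitrary start changes the law of the batches after the first only by a fixed density.

### 2.2. A Bound on the Error for Every $n$

For the stationary chain put $W=k(X_0,X_1)$ and $W'=k(X_0,X_0)$, so that $EW=\tau$ and $EW'=\kappa$. Fix $\epsilon\in(0,1]$ and define

$$
\delta_n=E\min\{W/n,(W/n)^\epsilon\}+E\min\{W'/n,1\}. \tag{2.1}
$$

**Theorem 2.** *Suppose that the chain is stationary and satisfies A3. There is a constant $C$, depending only on $M$, $\rho$ and $\epsilon$, such that for all $n$,*

$$
E\Big|\frac{\hat c_n}{c}-1\Big|\le C\delta_n
\qquad\text{and}\qquad
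\Big\{E\Big(1-\frac{\hat c_n}{c}\Big)_+^2\Big\}^{1/2}\le C\delta_n .
$$

*In particular, the mean absolute relative error is at most $C(\tau+\kappa)/n$.*

**Remark 3.** The second bound cannot be made two-sided. Section 3.2 gives a normal example in which $\hat c_n$ has infinite variance for every $n$, although Theorem 1 applies.

**Remark 4.** Computing (1.1) takes $n$ evaluations of $q$ and $n^2$ evaluations of $p$. The faster rate is therefore a gain per step of the chain and per evaluation of $q$. It is most useful when these dominate the cost. The exponent does not depend on the dimension, but $\tau$ and $\kappa$ may grow rapidly with it.

### 2.3. Necessary and Sufficient Conditions for Data Augmentation

Let $f(\theta,z)$ be a density with respect to $\mu_1\otimes\mu_2$, with marginal $f(\theta)=q(\theta)/c>0$. Suppose that the $\theta$-chain is Harris ergodic. To obtain (1.2) from (1.1), take

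$$
X_i=(\theta_i,Z_{i+1}),\qquad
\mu(d\theta,dz)=\mu_1(d\theta)\,f(z\mid\theta)\,\mu_2(dz),\qquad
p\big((\theta,z),(\theta',z')\big)=f(\theta'\mid z).
$$

The chain $(X_i)$ is Harris ergodic, and it inherits A3 from the $\theta$-chain with a shift of one step. The $\theta$-chain is reversible, so A3 holds whenever it is geometrically ergodic. The bound on the norm is in Roberts and Rosenthal (1997) and Roberts and Tweedie (2001), and the bound on $\beta(m)$ is in Nummelin and Tuominen (1982).

Both $W$ and $W'$ now have the distribution of $f(\theta\mid Z)/f(\theta)$ under $(\theta,Z)\sim f$. Hence A1 and A2 both reduce to

$$
EW=\iint f(\theta\mid z)f(z\mid\theta)\,\mu_1(d\theta)\,\mu_2(dz)<\infty. \tag{2.2}
$$

This is the usual criterion for the operator of the $\theta$-chain to be trace class (Buja, 1990; Khare and Hobert, 2011). When it holds, the nonzero eigenvalues $\lambda_m$ of that operator on mean-zero functions lie in $(0,1)$, and $EW=1+\sum_m\lambda_m$.

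Our converse results rest on the following bound on the bias. It requires no rate of mixing and no moments of $W$.

**Lemma 1.** *For a stationary data augmentation chain and every $s\in(0,1)$,*

$$
\sum_{n\ge1}s^n\Big(1-\frac{E\hat c_n}{c}\Big)\ \ge\ \frac12\sum_{n\ge1}s^n\Big(E\frac{W}{W+n-1}-\frac1n\Big).
$$

**Theorem 3.** *Consider a Harris ergodic data augmentation chain and the estimator (1.2). In Parts 2–4 assume that the chain is stationary.*

1. *If the chain is trace class, then from every starting point,*
$$
n\Big(\frac{\hat c_n}{c}-1\Big)\xrightarrow{d}-\sum_m\big(\lambda_m\xi_m^2+\lambda_m^{1/2}\xi_m\xi_m'\big).
$$
*The limit has mean $-\sum_m\lambda_m$ and variance $\sum_m(\lambda_m+2\lambda_m^2)$.*
2. *$E|\hat c_n-c|=O(1/n)$ if and only if the chain is trace class.*
3. *Suppose that the chain is geometrically ergodic, and let $0<\alpha<1$. Then $E|\hat c_n-c|=O(n^{-\alpha})$ if and only if $\Pr(W>t)=O(t^{-\alpha})$. The same equivalence holds with $o$ in place of $O$.*
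4. *Suppose that the chain is geometrically ergodic and that $EW^\alpha<\infty$ for some $\alpha>0$. Then $n(\hat c_n-c)$ is tight if and only if the chain is trace class.*

**Remark 5.** By Part 3, a geometrically ergodic data augmentation chain beats the Monte Carlo rate in mean absolute error exactly when $\Pr(W>t)=o(t^{-1/2})$. Part 4 shows that, under its hypotheses, the failure of the rate $1/n$ outside the trace class is not caused by rare large errors.

## 3. Illustrations

We first consider the binary regression models that motivated the estimator. We then give examples which show the role of each of our hypotheses.

### 3.1. Marginal Likelihoods in Binary Regression

Consider probit regression with responses $y_l\in\{0,1\}$, a design matrix $A$ with rows $a_l^\top$, and the prior $\theta\sim\mathcal N(\theta_*,\Omega^{-1})$, where $\Omega$ is positive definite. The sampler of Albert and Chib (1993) draws the $Z_l$ independently from $\mathcal N(a_l^\top\theta,1)$, truncated to $(0,\infty)$ if $y_l=1$ and to $(-\infty,0]$ otherwise. It then draws

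$$
\theta\mid Z\sim\mathcal N\big(\Sigma(A^\top Z+\Omega\theta_*),\,\Sigma\big),\qquad \Sigma=(A^\top A+\Omega)^{-1}.
$$

The transition density is positive, so the chain is Harris ergodic. Chakraborty and Khare (2017) established (2.2) under conditions on the design and the prior. At the end of the Appendix we check it directly for any $A$ and $\Omega$. Theorem 3 therefore gives the rate $1/n$ and the limit distribution for every data set. This proves the behavior observed by Kong et al. (2003).

The same conclusions hold for logistic regression with the sampler of Polson, Scott and Windle (2013). That chain is trace class for every proper normal prior (Chakraborty and Khare, 2019, Theorem 4.1).

### 3.2. Some Chains That Permit Explicit Calculation

Let $(\theta,Z)$ be standard bivariate normal with squared correlation $\lambda\in(0,1)$. Then $\lambda_m=\lambda^m$ for $m\ge1$, and Theorem 3 applies. Given $Z_1,\ldots,Z_n$, the second moment of the last term of $\hat c_n/c$ is

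$$
\int \frac{f(\theta)^2f(\theta\mid Z_n)}{\{\sum_jf(\theta\mid Z_j)\}^2}\,d\theta .
$$

The logarithm of the integrand is $-\theta^2+\theta^2/\{2(1-\lambda)\}+O(|\theta|)$ as $|\theta|\to\infty$. So $\hat c_n$ has infinite variance for every $n$ when $\lambda>1/2$.

For a nonreversible example, take the systematic scan Gibbs sampler for a nonsingular multivariate normal distribution, with any number of blocks. It is an autoregression with a matrix $F$ of spectral radius less than one and with nonsingular normal noise. The canonical correlations of $(X_0,X_1)$ are less than one, which gives A1, and $\kappa=1/|\det(I-F)|$. Hence Theorem 1 applies.

Finally, let $\theta$ be uniform on the circle $\mathbb R/\mathbb Z$, and let $Z=\theta+V$. Here $V$ is independent of $\theta$ and has density $g(v)\propto|v|^{-1/(1+\alpha)}$ on $[-1/2,1/2]$, with $\alpha>0$. The chain is uniformly ergodic because $g$ is bounded below. We have $W=g(V)$, so $\Pr(W>t)$ is of exact order $t^{-\alpha}$. For $\alpha>1$ the rate is $1/n$. For $\alpha<1$ the mean absolute error is $O(n^{-\alpha})$ and is not $o(n^{-\alpha})$. Thus every exponent in $(0,1)$ occurs, and even a uniformly ergodic chain can give a rate slower than $n^{-1/2}$.

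## APPENDIX

Unless we say otherwise, the chain is stationary and is extended to negative times. The norm $\|\cdot\|_s$ refers to $\pi$, to $\pi\otimes\pi$, or to the underlying probability, according to its argument. A subscript 1 or 2 on an operator indicates the variable of a kernel on which it acts. We call a kernel $h$ *canonical* if $\Pi_1h=\Pi_2h=0$, and we write

$$
J_i=\{0,\ldots,n-1\}\setminus\{i\},\qquad Y_i(h)=\sum_{j\in J_i}h(X_j,X_i),\qquad 1\le i\le n .
$$

Two states at distinct times have a joint density with respect to $\pi\otimes\pi$. Hence $Y_i(h)$ is unaffected by changing $h$ on a null set.

### A Moment Bound and a Truncation

The next lemma uses the martingale decomposition of Gordin and Lifšic (1978) in each variable. Decompositions of this kind for quadratic statistics appear in Atchadé and Cattaneo (2014) and Denker and Gordin (2014). We need a version that involves only integral norms.

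Let $r\in(1,2]$ and $r'=r/(r-1)$. Suppose that $k=k'+k''$ with $\|k'\|_2\le a$ and $\|k''\|_r\le a'$, and define

$$
N(h)=a\|h\|_2+a'\|h\|_{r'},\qquad N_n(h)=\{\|h\|_2^2+N(h^2)/n\}^{1/2}.
$$

**Lemma 2.** *Assume A3. There is a constant $C=C(M,\rho,r)$ such that for every bounded canonical $h$,*

$$
E\,Y_i(h)^2\le Cn\,N_n(h)^2,\qquad
\Big\|\sum_{i=1}^nY_i(h)\Big\|_2\le Cn\{N_n(h)+N(h)\}.
$$

*Proof.* We work with kernels that belong to $L^s$ for every $s<\infty$. The operator $P^m-\Pi$ has norm at most 2 on $L^1$ and on $L^\infty$. By A3 and the Riesz–Thorin theorem, its norm on $L^s$ decays geometrically for each $s\in(1,\infty)$. By Fubini's theorem the same is true of $P_2^m-\Pi_2$.

For $l\ge1$ we have $Eh(X_0,X_l)=\langle k,P_2^{l-1}h\rangle$, while $\langle k,\Pi_2h\rangle=(\pi\otimes\pi)(h)$. Hölder's inequality gives

$$
\sum_{l\ge1}|Eh(X_0,X_l)-(\pi\otimes\pi)(h)|\le CN(h). \tag{A.1}
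$$

Applying this to $h^2$, we get

$$
\sum_{l=1}^{3n}Eh(X_0,X_l)^2\le Cn\,N_n(h)^2. \tag{A.2}
$$

Suppose that $\Pi_2h=0$, and put $H=\sum_{t\ge0}P_2^th$. Then $H-P_2H=h$ and $N(H)\le CN(h)$. Since $N(h^2)=a\|h\|_4^2+a'\|h\|_{2r'}^2$, we also have $N_n(H)\le CN_n(h)$. For $j<m$,

$$
\sum_{i=j+1}^mh(X_j,X_i)=H(X_j,X_{j+1})-H(X_j,X_{m+1})
+\sum_{i=j+2}^{m+1}\{H(X_j,X_i)-P_2H(X_j,X_{i-1})\}. \tag{A.3}
$$

The last sum consists of martingale differences, whose second moments are at most $EH(X_j,X_i)^2$. By (A.2),

$$
E\Big\{\sum_{l=1}^mh(X_0,X_l)\Big\}^2\le Cn\,N_n(h)^2,\qquad m\le2n. \tag{A.4}
$$

The reversed chain has the transposed kernel and the operator $P^*$, so it satisfies the same hypotheses. Hence, whenever $\Pi_1h=0$,

$$
E\Big\{\sum_{l=1}^mh(X_{-l},X_0)\Big\}^2\le Cn\,N_n(h)^2,\qquad m\le2n. \tag{A.5}
$$

The first assertion follows from (A.5) and from (A.4) applied to the transpose of $h$.

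Now let $h$ be canonical, so that $H$ is also canonical, and let $m\le n$. Put $V_i=\sum_{j=0}^{i-2}H(X_j,X_i)$. Summing (A.3) over $j$ gives

$$
\sum_{0\le j<i\le m}h(X_j,X_i)=\sum_{j=0}^{m-1}H(X_j,X_{j+1})-V_{m+1}
+\sum_{i=2}^{m+1}\{V_i-E(V_i\mid X_0,\ldots,X_{i-1})\}.
$$

By (A.5) and (A.2), $EV_i^2\le CnN_n(h)^2$. The last two terms therefore have $L^2$ norm at most $CnN_n(h)$. The first term has mean $m\langle k,H\rangle$, which is at most $CnN(h)$ in absolute value. By A3 and (A.2), its variance is at most $Cn\,EH(X_0,X_1)^2\le Cn^2N_n(h)^2$.

Finally, $\sum_iY_i(h)$ is the sum of two such triangular sums, one for $h$ and one for its transpose. ∎

We next truncate the kernel. Write $k_\Delta(x)=k(x,x)$ and $k_n=\min(k,2n)$, and let

$$
u(x)=\int(k-k_n)(x,y)\,\pi(dy),\qquad v(y)=\int(k-k_n)(x,y)\,\pi(dx),\qquad \bar u=\pi(u)=\pi(v).
$$

Then $0\le u,v\le1$ almost everywhere. The kernel

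$$
h_n=(I-\Pi_1)(I-\Pi_2)k_n=k_n-1+u(x)+v(y)-\bar u
$$

is canonical, and $\|h_n\|_s\le4\|k_n\|_s$ for $1\le s\le\infty$. Let $\tilde R_i$ be $R_i$ with every summand truncated at $2n$. Then

$$
\tilde R_i-1=\frac{Y_i(h_n)+D_i}{n}+e_i, \tag{A.6}
$$

where

$$
D_i=\{\min(k_\Delta(X_i),2n)-1\}1(i<n),\qquad e_i=\frac1n\sum_{j\in J_i}\{\bar u-u(X_j)-v(X_i)\}.
$$

Note that

$$
e_i\le\bar u,\qquad |e_i|\le2,\qquad E|e_i|\le3\bar u. \tag{A.7}
$$

### Proof of Theorem 1

We allow the term $j=i$ of $R_i$ to be $k_\Delta(X_i)$ for an arbitrary nonnegative $\pi$-integrable function $k_\Delta$, and we study $S_n=\sum_i(1/R_i-1)$. Part 1 is the case $k_\Delta(x)=k(x,x)$, for which $\pi(k_\Delta)=\kappa$. We use Lemma 2 with $r=2$, $a=\tau^{1/2}$ and $a'=0$.

Under A3 the central limit theorem holds for functions in $L^2_0$ (Gordin and Lifšic, 1978). This theorem and the strong law hold for every initial distribution (Meyn and Tweedie, 1993, Proposition 17.1.6 and Theorem 17.1.7).

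*Step 1: The truncation has no effect in the limit.* By A1, $t_n:=(\pi\otimes\pi)(k>2n)=o(n^{-2})$ and $n\bar u\to0$. A union bound and (A.1) give

$$
\Pr(R_i\ne\tilde R_i\text{ for some }i)\le n\pi(k_\Delta>2n)+2n^2t_n+Cnt_n^{1/2}\to0 .
$$

By (A.7), $\sum_i|e_i|$ and $\sum_ie_i^2$ tend to zero in probability. Integrability of $k_\Delta$ gives $n^{-1}\sum_iD_i\to\pi(k_\Delta)-1$ and $\max_i|D_i|/n\to0$ in probability. Since $n^{-1}\sum_i|D_i|$ is tight, we also have $\sum_i(D_i/n)^2\to0$ in probability.

*Step 2: Approximation by a kernel of finite rank.* The kernel of $P_0$ is $h=k-1$, and $h_n\to h$ in $L^2$. For $\eta\in(0,1)$ choose a finite sum $g(x,y)=\sum_m\psi_m(x)\varphi_m(y)$, with bounded mean-zero factors, such that $\|g-h\|_2\le\eta$. For large $n$ we have $\|h_n-g\|_\infty\le9n$, and so $\|h_n-g\|_4^2\le9n\|h_n-g\|_2$. It follows that

$$
\limsup_nN_n(h_n-g)^2\le C\eta,\qquad \limsup_nN(h_n-g)\le C\eta,
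$$

where $C$ does not depend on $\eta$.

Call a random variable *negligible* if, for each $t>0$, the probability that its absolute value exceeds $t$ vanishes when we take first $\limsup_n$ and then $\eta\to0$. Put $y_i=Y_i(g)/n$. By Lemma 2, Step 1 and (A.6),

$$
\sum_i(R_i-1-y_i)^2\quad\text{and}\quad\sum_i(R_i-1-y_i)-\{\pi(k_\Delta)-1\}\quad\text{are negligible.} \tag{A.8}
$$

With $G_n(\psi)=n^{-1/2}\sum_{j=0}^{n-1}\psi(X_j)$, we have

$$
y_i=n^{-1/2}\sum_mG_n(\psi_m)\varphi_m(X_i)-n^{-1}g(X_i,X_i)1(i<n).
$$

In particular $\max_i|y_i|=O_P(n^{-1/2})$, and (A.8) yields

$$
\max_i|R_i-1|\to0\quad\text{in probability.} \tag{A.9}
$$

Let $G$ be the centered Gaussian process on $L_0^2$ with covariance $\langle\psi,\Gamma\varphi\rangle$, and let $T$ be the operator with kernel $g$. The central limit theorem and the strong law show that $\sum_iy_i^2$ converges in distribution to $\|\sum_mG(\psi_m)\varphi_m\|_2^2$, and that

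$$
\sum_iy_i^2-\sum_iy_i\xrightarrow{d}\Lambda(T):=\Big\|\sum_mG(\psi_m)\varphi_m\Big\|_2^2-\sum_mG(\psi_m)G(\varphi_m)+\operatorname{tr}T. \tag{A.10}
$$

The limit of $\sum_iy_i^2$ has mean at most $\|\Gamma\|\,\|g\|_2^2$, which is bounded uniformly in $\eta$. By (A.8) and the triangle inequality, $\sum_i(R_i-1)^2$ is tight and differs negligibly from $\sum_iy_i^2$. Combining this with (1.3) and (A.9), we find that

$$
S_n-\Big\{\sum_iy_i^2-\sum_iy_i+1-\pi(k_\Delta)\Big\}\quad\text{is negligible.} \tag{A.11}
$$

*Step 3: Identification of the limit.* For any operator $T$ of finite rank on $L_0^2$, with kernel $\sum_m\psi_m(x)\varphi_m(y)$, let

$$
Q(T)=\sum_m\{G(\psi_m)G(\varphi_m)-\langle\psi_m,\Gamma\varphi_m\rangle\}.
$$

Diagonalization shows that $Q(T)$ has the law of $\sum_m\gamma_m(T)(\xi_m^2-1)$, where the $\gamma_m(T)$ are the eigenvalues of $\Gamma^{1/2}(T+T^*)\Gamma^{1/2}/2$. Thus $EQ(T)^2\le2\|\Gamma\|^2\|T\|_{\rm HS}^2$. The linear map $Q$ and this description of its law extend to all Hilbert–Schmidt $T$. Now

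$$
\Lambda(T)=Q(TT^*-T)+\operatorname{tr}(T^*\Gamma T)-\operatorname{tr}\{(\Gamma-I)T\}.
$$

Since $\Gamma-I$ is Hilbert–Schmidt, the right side is a continuous map from the Hilbert–Schmidt operators to $L^2$. By (A.10), (A.11) and the approximation theorem for weak convergence (Billingsley, 1999, Theorem 3.2),

$$
S_n\xrightarrow{d}\Lambda(P_0)+1-\pi(k_\Delta). \tag{A.12}
$$

Substituting the series for $\Gamma$ gives

$$
\operatorname{tr}(P_0^*\Gamma P_0)-\operatorname{tr}\{(\Gamma-I)P_0\}=\sum_{l\ge2}\{\operatorname{tr}(P_0^*P_0^l)-\operatorname{tr}(P_0^l)\}.
$$

This proves Part 1 for the stationary chain.

*Step 4: An arbitrary starting point.* Fix $x$. Still under the stationary law, replace $X_0$ by $x$ in $R_i$, obtaining

$$
R_i^x=R_i+n^{-1}\{k(x,X_i)-k(X_0,X_i)\}.
$$

By the strong law, applied conditionally on $X_0$, the averages of $k(x,X_i)$ and of $k(X_0,X_i)$ both tend to 1. Their largest terms are therefore $o(n)$. Hence (A.9) holds for $R_i^x$, and

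$$
\sum_i\Big(\frac1{R_i^x}-\frac1{R_i}\Big)=-\frac1n\sum_i\frac{k(x,X_i)-k(X_0,X_i)}{R_iR_i^x}\to0\quad\text{in probability.}
$$

So (A.11) remains true with $R_i^x$ in place of $R_i$.

Multiplying the stationary law by the density $k(x,X_1)$ gives $(X_1,X_2,\ldots)$ the law of the chain started at $x$. This change of measure preserves negligibility. It also preserves (A.10), which uses only the central limit theorem and the strong law for bounded functions. Thus (A.12) holds from every $x$, and hence for every initial distribution.

*Step 5: Proof of Part 2.* Take $k_\Delta(x)=\min\{k(x,x),t\}$. This decreases each $R_i$, so $n(\hat c_n/c-1)\le S_n$. If $\kappa=\infty$, then $\pi(k_\Delta)\to\infty$ as $t\to\infty$, and the assertion follows from (A.12). ∎

### Proof of Theorem 2

We may assume that $\delta_n<\infty$. By Jensen's inequality,

$$
\delta_n\ge E\frac{W}{W+n}=(\pi\otimes\pi)\Big(\frac{k^2}{k+n}\Big)\ge\frac1{2n}. \tag{A.13}
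$$

We first control small denominators. Choose $\ell$ with $M\rho^\ell\le1/2$, and put $\eta_0=1/(128\ell)$.

**Lemma 3.** *Under A3, for $n\ge8\ell$ and $1\le i\le n$,*

$$
E\{R_i^{-1}1(R_i\le\eta_0)\}\le C\delta_n .
$$

*Proof.* Let $m=\lfloor n/(8\ell)\rfloor$, so that $m\ge n/(16\ell)$. If $i>n/2$, let $J=\{0,\ell,\ldots,(m-1)\ell\}$. Otherwise let $J=\{n-1,n-1-\ell,\ldots,n-1-(m-1)\ell\}$. In either case $J$ lies on one side of $\{i-1,i\}$, at distance at least $n/4$.

Put $S(y)=\sum_{j\in J}k(X_j,y)$. Since $nR_i\ge k(X_{i-1},X_i)+S(X_i)$,

$$
E\{R_i^{-1}1(R_i\le\eta_0)\}\le n\iint E\Big[\frac{k(x,y)\,1\{S(y)\le\eta_0n\}}{k(x,y)+S(y)}\ \Big|\ X_{i-1}=x,\,X_i=y\Big]\pi(dx)\,\pi(dy).
$$

The fraction, with $0/0=0$, lies in $[0,1]$. The conditional law of $(X_j)_{j\in J}$ depends on only one of $x$ and $y$, and $\beta(\cdot)$ is unchanged by time reversal. Removing the conditioning therefore changes the right side by at most $nM\rho^{n/4}$. By (A.13) this is at most $C\delta_n$.

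It remains to bound the unconditional expression. Fix $y$ such that $\phi(x)=k(x,y)$ has $\pi(\phi)=1$. Write $S=S(y)$ and $\chi(t)=\pi(1-e^{-t\phi})$. If $g=e^{-t\phi}$ and $\|\psi\|_2=1$, then

$$
\|P^\ell(g\psi)\|_2^2\le\tfrac34\pi(g\psi)^2+\tfrac14\|g\psi\|_2^2\le\tfrac34\pi(g)+\tfrac14=1-\tfrac34\chi(t).
$$

Iterating this operator bound $m$ times gives

$$
Ee^{-tS}\le e^{-3m\chi(t)/8}. \tag{A.14}
$$

Since $\chi'(t)=\pi(\phi e^{-t\phi})$, the Cauchy–Schwarz inequality and (A.14) yield

$$
\begin{aligned}
\int E\frac{\phi(x)1(S\le\eta_0n)}{\phi(x)+S}\,\pi(dx)
&=\int_0^\infty\chi'(t)\,E\{e^{-tS}1(S\le\eta_0n)\}\,dt\\
&\le\Pr(S\le\eta_0n)^{1/2}\int_0^\infty\chi'(t)e^{-3m\chi(t)/16}\,dt\\
&\le\frac{16}{3m}\Pr(S\le\eta_0n)^{1/2}.
\end{aligned} \tag{A.15}
$$

Let $\delta(y)=\pi\{\phi\min(\phi/n,1)\}$. Suppose that $\delta(y)\le1/4$, and take $t=1/\{4n\delta(y)\}$. Then $tn\ge1$, and

$$
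t-\chi(t)\le t\,\pi\{\phi\min(t\phi,1)\}\le t^2n\,\delta(y)=t/4 .
$$

Consequently $3m\chi(t)/8\ge2\eta_0nt$. Markov's inequality and (A.14) give $\Pr(S\le\eta_0n)\le e^{-\eta_0nt}$, and so

$$
\Pr(S\le\eta_0n)^{1/2}\le e^{-\eta_0/(8\delta(y))}\le8\delta(y)/\eta_0 .
$$

The final bound is trivially valid when $\delta(y)>1/4$. Insert it in (A.15), multiply by $n$, and use $\int\delta(y)\,\pi(dy)=E\min(W/n,1)\le\delta_n$. ∎

We now prove the theorem. Put $r=1+\epsilon$ and $\zeta=\delta_n/n$, and split $k$ into $k'=k1(k\le n)$ and $k''=k1(k>n)$. By (2.1) we may take $a=n\zeta^{1/2}$ and $a'=n\zeta^{1/r}$ in Lemma 2. For $s\ge2$,

$$
\|k_n\|_s^s\le(2n)^{s-2}E\min(W,2n)\le(2n)^s\zeta,
$$

so $\|h_n\|_s\le8n\zeta^{1/s}$. It follows that $N(h_n)\le Cn\delta_n$ and $N_n(h_n)^2\le Cn\delta_n$. Lemma 2 and (A.13) give

$$
EY_i(h_n)^2\le Cn^2\delta_n,\qquad\Big\|\sum_iY_i(h_n)\Big\|_2\le Cn^2\delta_n .
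$$

We have $|D_i|\le2n$ and $E|D_i|\le4n\delta_n$. By A3 and (A.13), the same two bounds hold with $D_i$ in place of $Y_i(h_n)$. Also $\bar u\le\Pr(W>2n)\le\delta_n$. Put $\Delta=n^{-2}\sum_i\{Y_i(h_n)+D_i\}$. From (A.6) and (A.7) we obtain

$$
\|\Delta\|_2\le C\delta_n,\qquad E\Big|\frac1n\sum_i(\tilde R_i-1)\Big|\le C\delta_n,\qquad E(\tilde R_i-1)^2\le C\delta_n. \tag{A.16}
$$

Either $\tilde R_i=R_i$ or $\tilde R_i\ge2$, and in both cases $1-1/R_i\le\tilde R_i-1$. Therefore

$$
1-\hat c_n/c\le\Delta+\bar u,
$$

which proves the second inequality of the theorem.

For the opposite direction, we have

$$
\frac1{R_i}-1\le-(\tilde R_i-1)+\frac{(\tilde R_i-1)^2}{\eta_0}+\frac{1(R_i\le\eta_0)}{R_i}.
$$

If $\tilde R_i>\eta_0$, this follows from $R_i\ge\tilde R_i$ and the identity used in (1.3). Otherwise $R_i=\tilde R_i$, and it is immediate. By (A.16) and Lemma 3, $E(\hat c_n/c-1)_+\le C\delta_n$ for $n\ge8\ell$. For the finitely many smaller $n$, use (A.13) and $E\hat c_n/c\le nE(1/W)\le n$. ∎

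### Proof of Lemma 1

Let $\nu$ be the marginal law of $Z$. Fix $\theta$ and put $\phi(z)=f(\theta\mid z)/f(\theta)$. Then $\nu(\phi)=1$, and $\phi\nu$ is the conditional law of $Z$ given $\theta$. Let $E_\nu$ refer to the stationary, reversible $Z$-chain, and put

$$
S_m=\sum_{j=1}^m\phi(Z_j),\qquad F_0(t)=1,\qquad F_m(t)=E_\nu\{\phi(Z_1)e^{-tS_m}\}\quad(m\ge1).
$$

Given $\theta_i=\theta$, the sequences $(Z_i,\ldots,Z_1)$ and $(Z_{i+1},\ldots,Z_n)$ are independent $Z$-chains, each with initial law $\phi\nu$. The $i$th term of $\hat c_n/c$ is then $1/S_n=\int_0^\infty e^{-tS_n}dt$. Hence $E\hat c_n/c$ is the average, with respect to $f(\theta)$, of

$$
\int_0^\infty\sum_{i=1}^nF_i(t)F_{n-i}(t)\,dt. \tag{A.17}
$$

For fixed $t$, define

$$
H(z)=\sum_{m\ge0}s^mE(e^{-tS_m}\mid Z_0=z),\qquad \omega(dz)=s\,\phi(z)e^{-t\phi(z)}\,\nu(dz).
$$

Let $\vartheta\le s$ be the total mass of $\omega$. The Markov property and reversibility give

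$$
\sum_{m\ge1}s^mF_m=\omega(H),\qquad \sum_{n\ge1}s^nE_\nu(S_ne^{-tS_n})=\omega(H^2). \tag{A.18}
$$

The generating function of the integrand in (A.17) is therefore $\omega(H)^2+\omega(H)$. By the Cauchy–Schwarz inequality, $\omega(H)^2\le\vartheta\,\omega(H^2)$. By the inequality of the arithmetic and geometric means,

$$
\omega(H)\le\{\vartheta\,\omega(H^2)\}^{1/2}\le\frac{1-\vartheta}2\,\omega(H^2)+\frac{\vartheta}{2(1-\vartheta)} .
$$

Thus

$$
\omega(H)^2+\omega(H)\le\frac12\Big\{\omega(H^2)+\vartheta\,\omega(H^2)+\frac{\vartheta}{1-\vartheta}\Big\}. \tag{A.19}
$$

We integrate the three terms on the right over $t$. First, (A.18) gives $\int\omega(H^2)\,dt\le\sum_{n\ge1}s^n$.

For the second term, let $\phi'$ be an independent copy of $\phi(Z_1)$. Concavity in $S_n$ and $E_\nu S_n=n$ give

$$
\int_0^\infty\vartheta\,\omega(H^2)\,dt=\sum_{n\ge1}s^{n+1}E_\nu\frac{\phi'S_n}{\phi'+S_n}\le\sum_{n\ge1}s^{n+1}\nu\Big(\frac{n\phi}{\phi+n}\Big).
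$$

The average of the right side over $\theta$ is $\sum_{n\ge1}s^n\big[1-E\{W/(W+n-1)\}\big]$, in which the term $n=1$ is zero.

For the third term, Jensen's inequality for the probability measure $\phi\nu$ gives $\vartheta^n\le s^n\nu(\phi e^{-nt\phi})$. Hence $\int\vartheta/(1-\vartheta)\,dt\le\sum_{n\ge1}s^n/n$.

Substituting these three bounds in (A.19) proves the lemma. ∎

### Proof of Theorem 3

*Proof of Part 1.* Under (2.2) there is a singular value decomposition

$$
\frac{f(\theta\mid z)}{f(\theta)}-1=\sum_m\lambda_m^{1/2}\psi_m(z)\varphi_m(\theta),
$$

where $(\psi_m)$ and $(\varphi_m)$ are orthonormal and have mean zero. They satisfy

$$
E\{\varphi_m(\theta)\mid Z\}=\lambda_m^{1/2}\psi_m(Z),\qquad E\{\psi_m(Z)\mid\theta\}=\lambda_m^{1/2}\varphi_m(\theta).
$$

Apply the expression for $\Lambda$ in (A.10) to the partial sums of this decomposition. Their traces converge to $\sum_m\lambda_m=\kappa-1$. By (A.12) and the continuity of $\Lambda$,

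$$
L=-\sum_m\lambda_m^{1/2}G(\psi_m)\{G(\varphi_m)-\lambda_m^{1/2}G(\psi_m)\}.
$$

The variables $\varphi_m(\theta_i)-\lambda_m^{1/2}\psi_m(Z_i)$ and $\psi_m(Z_{i+1})-\lambda_m^{1/2}\varphi_m(\theta_i)$ are martingale differences for the alternating sequence $Z_1,\theta_1,Z_2,\ldots$. They are mutually uncorrelated over all $i$ and $m$, and each has variance $1-\lambda_m$. Consequently

$$
\xi_m=\frac{G(\varphi_m)-\lambda_m^{1/2}G(\psi_m)}{(1-\lambda_m)^{1/2}},\qquad
\xi_m'=\frac{G(\psi_m)-\lambda_m^{1/2}G(\varphi_m)}{(1-\lambda_m)^{1/2}}
$$

are independent standard normal variables. Solving gives $(1-\lambda_m)^{1/2}G(\psi_m)=\lambda_m^{1/2}\xi_m+\xi_m'$, and substitution yields the stated limit.

*Proof of Part 2.* Sufficiency follows from Theorem 2 with $\epsilon=1$. For necessity put

$$
w_n=E\min(W/n,1),\qquad b_n=1-E\hat c_n/c .
$$

Since $W/(W+n-1)\ge\frac12\min(W/n,1)$, Lemma 1 gives

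$$
\sum_{n\ge1}s^nw_n\le4\sum_{n\ge1}s^nb_n+2\log\frac1{1-s}. \tag{A.20}
$$

We have $nw_n\uparrow EW$, so the left side divided by $\log\{1/(1-s)\}$ tends to $EW$ as $s\uparrow1$. If $b_n=O(1/n)$, then (A.20) forces $EW<\infty$.

*Proof of Part 3.* Take $0<\epsilon<\alpha$. From (2.1),

$$
\delta_n\le\frac2n\int_0^n\Pr(W>t)\,dt+\Pr(W>n)+\epsilon\int_1^\infty t^{\epsilon-1}\Pr(W>nt)\,dt .
$$

The tail condition therefore gives $\delta_n=O(n^{-\alpha})$, and Theorem 2 applies.

Conversely, suppose that $b_n=O(n^{-\alpha})$, and take $s=1-1/N$ in (A.20), with $N\ge2$ an integer. As $w_n$ is nonincreasing, the left side is at least $Nw_N/4$. The right side is $O(N^{1-\alpha})$. Hence $\Pr(W\ge N)\le w_N=O(N^{-\alpha})$. Both arguments remain valid with $o$ in place of $O$.

*Proof of Part 4.* Sufficiency follows from Part 1. Suppose that $EW=\infty$ and that $n(\hat c_n-c)$ is tight. Choose $\epsilon\in(0,1/3)$ with $EW^{3\epsilon}<\infty$.

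Since $n\delta_n\ge nw_n\to\infty$, the ratio $(1-\hat c_n/c)_+/\delta_n$ tends to zero in probability. By Theorem 2 it is bounded in $L^2$, so it tends to zero in $L^1$. Thus $(b_n)_+=o(\delta_n)$. Put $\Psi(N)=\sum_{n\ge1}e^{-n/N}w_n$. The logarithm in (A.20) is $o(\Psi(N))$ when $s=e^{-1/N}$, and therefore

$$
\Psi(N)=o\Big(\sum_{n\ge1}e^{-n/N}\delta_n\Big)\qquad\text{as }N\to\infty. \tag{A.21}
$$

On the other hand, $\min(t,t^\epsilon)\le\sum_{l\ge0}2^{(l+1)\epsilon}\min(2^{-l}t,1)$, so $\delta_n\le4\sum_{l\ge0}2^{l\epsilon}w_{2^ln}$. Because $w_n$ is nonincreasing, $\sum_ne^{-n/N}w_{2^ln}\le2^{-l}\Psi(2^lN)$. It follows that

$$
\sum_{n\ge1}e^{-n/N}\delta_n\le4\sum_{l\ge0}2^{l(\epsilon-1)}\Psi(2^lN). \tag{A.22}
$$

The moment condition gives $w_n=O(n^{-3\epsilon})$, so the positive sequence $N^{2\epsilon-1}\Psi(N)$ tends to zero. There are therefore infinitely many $N$ at which it is at least as large as all its later values. For these $N$ we have $\Psi(2^lN)\le2^{l(1-2\epsilon)}\Psi(N)$ for all $l$. The right side of (A.22) is then at most $4\Psi(N)\sum_l2^{-l\epsilon}$, which contradicts (A.21). ∎

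### Verification of Condition (2.2) for the Probit Sampler

We must show that $\theta\mapsto E\{f(\theta\mid Z)\mid\theta\}$ is Lebesgue integrable. It is bounded, because $\Sigma$ does not depend on $Z$.

Let $D$ be the diagonal matrix whose $l$th entry is 1 if $a_l^\top\theta$ lies in the half-line to which $Z_l$ is truncated, and 0 otherwise. Put $e=Z-DA\theta$. If $D_{ll}=1$, then $e_l$ is a standard normal variable conditioned on an event of probability at least $1/2$. If $D_{ll}=0$, then $|e_l|$ is the overshoot of a standard normal variable over a nonnegative level. In both cases

$$
\Pr(|e_l|>t\mid\theta)\le2e^{-t^2/2}.
$$

With $m(Z)=\Sigma(A^\top Z+\Omega\theta_*)$, we have

$$
\Sigma^{-1}\{\theta-m(Z)\}=\{\Omega+A^\top(I-D)A\}\theta-A^\top e-\Omega\theta_* .
$$

The matrix in braces is symmetric and dominates $\Omega$. So there is $c_1>0$ such that, for large $\|\theta\|$, the inequality $\|e\|\le c_1\|\theta\|$ implies $\|\theta-m(Z)\|\ge c_1\|\theta\|$. Splitting the expectation according to this event gives

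$$
E\{f(\theta\mid Z)\mid\theta\}\le Ce^{-c_2\|\theta\|^2}
$$

for some $c_2>0$, which proves (2.2). ∎
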